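\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\spa}{\mathbb{S}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{definition}\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{What bivariate margins determine about a max-stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Max-stable models are commonly fitted to pairs of sites and then used to assess events that involve many sites.
We study how far the second step is justified by the first.
We prove a lower bound for the exponent function of an arbitrary max-stable distribution in terms of the Mellin transforms of its bivariate margins.
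Combined with a chaining bound of the same form, it gives a comparison theorem of Slepian type for two arbitrary max-stable laws, with no dependence on the dimension and no Gaussian assumption on either law.
In particular, every max-stable process whose bivariate margins are H\"usler--Reiss with variogram $\Gamma$ lies between the Brown--Resnick processes with variograms $\Gamma/(8\pi^2)$ and $8\pi^2\Gamma$, at all sets of sites and all thresholds.
A similar statement holds for skewed, non-stationary Brown--Resnick models.
The extremal skew-$t$ model with a nugget behaves differently: its extremal coefficient at $d$ sites is at most a power of $\log d$, yet its bivariate margins are compatible with a coefficient of order $d$.
\end{abstract}

\section{Introduction}

Max-stable processes describe the limiting behaviour of pointwise maxima of random fields, and are standard models for spatial extremes.
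Let $\{U(s)\}_{s\in\spa}$ be such a process with unit Fr\'echet margins, observed at sites $s_j$, $j\in I=\{1,\ldots,d\}$.
By the spectral representation of \citet{dehaan}, there is a non-negative random vector $Y$ with $\E Y_j=1$ such that
\begin{equation}\label{eq:V}
\Pr\{U(s_j)\le x_j,\ j\in I\}=\exp\{-V(x)\},\qquad V(x)=\E\max_{j\in I}(Y_j/x_j),\qquad x\in(0,\infty)^d.
\end{equation}
Every such \emph{spectral vector} $Y$ defines a max-stable law.
The exponent function $V$ governs the probability that at least one threshold is exceeded, and larger values of $V$ mean weaker dependence.
The extremal coefficient $\theta=V(1,\ldots,1)\in[1,d]$ is the effective number of independent sites.

Most models in use are built from Gaussian processes.
If $W$ is centred Gaussian with variogram $\Gamma_{jk}=\Var(W_j-W_k)$, then $Y_j=\exp(W_j-\Var W_j/2)$ gives the H\"usler--Reiss law, or Brown--Resnick process \citep{hr,ksh}, whose exponent function we denote by $V_\Gamma$.
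Powers of the positive part of $W$ give the extremal-$t$ process \citep{opitz}.
\citet{bps} replaced $W$ by a skew-normal process to obtain the non-stationary extremal skew-$t$ model, and \citet{zsb} introduced a skewed Brown--Resnick model.
Since full likelihoods are rarely available, a usual method of estimation is pairwise likelihood \citep{prs}.
For example, \citet{bps} fit their model to pairs of stations and then compute trivariate probabilities and return levels.
Even a perfect fit of this kind confirms only the bivariate margins.
This raises a basic question: how much of $V$ is forced by these margins, and how much comes from the choice of model?

Consistency inequalities between margins of different orders were given by \citet{st}, \citet{pt} and \citet{ss}, and \citet{ysc} bound risk measures under constraints on extremal coefficients.
Within the H\"usler--Reiss family, $V_\Gamma$ increases with the entries of $\Gamma$ \citep{cs}, in analogy with the inequality of \citet{slepian}.
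Recently \citet{ms} showed that H\"usler--Reiss pairs determine the joint law among all max-stable laws only when $\Gamma$ has affine rank at most one.
These results do not say how large the remaining ambiguity is when there are many sites.

We show that it is controlled, uniformly in $d$, by two features of the bivariate angular measures: their smoothness, and their decay near the endpoints.
Our main tool is a lower bound for $V$, valid for every max-stable law, which turns smoothness of the pairs into a limit on the strength of joint dependence.
It leads to a comparison theorem for two arbitrary max-stable laws (Theorem~\ref{teo:comparison}).
One consequence is that any max-stable law with the same bivariate margins as $V_\Gamma$ satisfies
\begin{equation}\label{eq:sandwich}
V_{\Gamma/C}(x)\le V(x)\le V_{C\Gamma}(x)\quad\text{for all }d\text{ and }x,\qquad C=8\pi^2 .
\end{equation}

The closest earlier results concern Gaussian suprema.
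\citet{talagrand} compared the expected supremum of a subgaussian process with that of a Gaussian process.
\citet{liu} gave a new proof through type classes and rate--distortion functions, and \citet{vh} used it to allow arbitrary drifts.
For exponential Gaussian functionals, including the extremal coefficient of $V_\Gamma$, see \citet{mourtada} and \citet{cr}.
The lower bounds in these papers concern jointly Gaussian processes, whereas ours uses only bivariate laws.
We borrow the passage to type classes from Liu.
The argument that replaces joint normality is modelled on Szeg\H{o}'s bound for prediction errors \citep{gs}.
Our upper bound is a version of chaining with mutual information \citep{aav,liu}, with a change of measure at each step.

Section~\ref{sec:prelim} introduces the transforms and a first lower bound.
Section~\ref{sec:main} contains the general bounds and the comparison theorem.
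Sections~\ref{sec:br} and~\ref{sec:t} treat the Brown--Resnick and extremal skew-$t$ families, and a Discussion follows.
The longer proofs are in the Appendix.

\section{Preliminary results on bivariate transforms}\label{sec:prelim}

Throughout, we write
\[
z_\omega=\tfrac12+\im\omega,\qquad P(\der\omega)=\frac{\der\omega}{2\pi(1/4+\omega^2)},\qquad\omega\in\real,
\]
so that $P$ is a Cauchy probability measure.
We use the convention $0\cdot\infty=0$, and $\Phi$ is the standard normal distribution function.

\subsection{Mellin transforms of the bivariate margins}

\begin{defi}\label{def:M}
For $j,k\in I$, the \emph{pair transform} of the law \eqref{eq:V} is
\[
M_{jk}(z)=\E\big(Y_j^{\,z}\,Y_k^{\,1-z}\big),
\]
where either $z=z_\omega$ or $z$ is real and greater than one.
In the first case the integrand is zero when $Y_jY_k=0$.
In the second it is zero when $Y_j=0$, and infinite when $Y_k=0<Y_j$.
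\end{defi}

The integrand is homogeneous of degree one.
Hence $M_{jk}(z)=\int w^z(1-w)^{1-z}H_{jk}(\der w)$, where $H_{jk}$ is the angular measure of the pair, and $M_{jk}$ depends only on the bivariate margin.
In the theory of statistical experiments it is called the Hellinger transform \citep{torgersen}.
We have $M_{jj}\equiv1$, and $|M_{jk}(z_\omega)|$ is continuous, even in $\omega$ and at most one.
For real $\alpha>1$, Lyapunov's inequality under the probability measure $Y_k\,\der\!\Pr$ shows that $M_{jk}(\alpha)\in[1,\infty]$ is non-decreasing in $\alpha$.
For the H\"usler--Reiss law,
\begin{equation}\label{eq:MHR}
M_{jk}(z)=\exp\{z(z-1)\Gamma_{jk}/2\},\qquad\text{so that}\qquad M_{jk}(z_\omega)=\exp(-|z_\omega|^2\Gamma_{jk}/2).
\end{equation}

As a function of $\omega$, $M_{jk}(z_\omega)$ is a weighted Fourier transform of $\log(Y_j/Y_k)$.
Its decay therefore measures the smoothness of $H_{jk}$.
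The first result shows that this decay forces the extremal coefficient to be large.

\begin{prop}\label{pro:szego}
Every $d$-variate max-stable law satisfies
\[
\theta\ \ge\ \exp\Big[-\int\log\Big\{\frac1{d^2}\sum_{j,k\in I}|M_{jk}(z_\omega)|\Big\}\,P(\der\omega)\Big].
\]
Proof in Appendix~\ref{ap:szego}.
\end{prop}

Equality holds under independence and under complete dependence.
The bound is also asymptotically attained by the Gaussian storm model on the line, for which $\Gamma_{jk}=(s_j-s_k)^2$.
With $s_j=jh$, the expression in braces is at most $(dh)^{-1}(h+\sqrt{2\pi}/|z_\omega|)$.
Since $\int\log|z_\omega|\,P(\der\omega)=0$, the resulting lower bound for $\theta/(dh)$ tends to $(2\pi)^{-1/2}$ as $h\to0$.
On the other hand, integrating the upper envelope of the storm profiles gives $\theta\le1+dh/\sqrt{2\pi}$.

\subsection{An entropic transport cost}

Proposition~\ref{pro:szego} weights all sites equally, which is wasteful for non-stationary processes or unequal thresholds.
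The following functional adapts to both.
Let $\Ent(\mu)=-\sum_j\mu_j\log\mu_j$ denote the entropy of a probability vector.

\begin{defi}\label{def:R}
Let $\mu$ be a probability vector on $I$, and let $c=(c_{jk})$ have entries in $[0,\infty]$ and zero diagonal. Set
\[
R_\mu(c)=\min_{\gamma}\Big\{\sum_{j,k}\gamma_{jk}\log\frac{\gamma_{jk}}{\mu_j\mu_k}+\sum_{j,k}\gamma_{jk}c_{jk}\Big\},
\]
where $\gamma$ ranges over the \emph{couplings} of $\mu$, that is, the distributions on $I\times I$ with both margins equal to $\mu$.
\end{defi}

The first sum equals $2\Ent(\mu)-\Ent(\gamma)$, so the objective is lower semicontinuous in $(\mu,\gamma)$.
By compactness the minimum is attained, and $R_\mu(c)$ is lower semicontinuous in $\mu$.
It is non-decreasing in $c$, and upper semicontinuous in $c$ as an infimum of continuous functions.
The diagonal coupling gives $0\le R_\mu(c)\le\Ent(\mu)$.

\section{A comparison theorem for max-stable distributions}\label{sec:main}

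We now bound the whole exponent function from both sides.
Functions of the matrix $M(z)=\{M_{jk}(z)\}$ are taken entry by entry.

\begin{theo}[Bounds from bivariate margins]\label{teo:bounds}
For every $d$, every $d$-variate max-stable law and every $x\in(0,\infty)^d$,
\begin{align}
\log V(x)&\ \ge\ \sup_\mu\Big\{-\sum_j\mu_j\log x_j+\int R_\mu\big(-\log|M(z_\omega)|\big)\,P(\der\omega)\Big\},\label{eq:lower}\\
\log V(x)&\ \le\ \sup_\mu\Big\{-\sum_j\mu_j\log x_j+\sum_{l=0}^\infty2^{-l-1}R_\mu\big(\tfrac12\log M(2^{l+2}-1)\big)\Big\},\label{eq:upper}
\end{align}
where $\mu$ ranges over the probability vectors on $I$.

Proof in Appendices~\ref{ap:lower} and~\ref{ap:upper}.
\end{theo}

Both bounds average the same functional against a probability measure, and neither has a prefactor.
They can therefore be compared term by term, with \eqref{eq:upper} applied to one law and \eqref{eq:lower} to another.

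\begin{theo}[Comparison]\label{teo:comparison}
Let two $d$-variate max-stable laws have exponent functions $V,V'$ and pair transforms $M,M'$. If
\begin{equation}\label{eq:hyp}
\log M_{jk}(4\pi|z_\omega|)\ \le\ -2\log|M'_{jk}(z_\omega)|\qquad\text{for all }j,k\in I\text{ and }\omega\in\real,
\end{equation}
then $V(x)\le V'(x)$ for all $x\in(0,\infty)^d$.

Proof in Appendix~\ref{ap:comparison}.
\end{theo}

Condition \eqref{eq:hyp} is checked one pair at a time and does not involve $d$.
For two processes on $\spa$, it thus orders all finite-dimensional distribution functions at once.
Neither stationarity nor any assumption on margins of order three or more is required.

The theorem also compares laws that have the same pairs.

\begin{cor}\label{cor:self}
Suppose that a family of bivariate margins satisfies, for some integer $N\ge1$,
\[
\log M_{jk}(4\pi|z_\omega|)\le-2N\log|M_{jk}(z_\omega)|\qquad\text{for all }j,k,\omega .
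\]
Then any two max-stable laws with these margins satisfy $V(x)\le V'(x_1^{1/N},\ldots,x_d^{1/N})^N$.
In particular $N^{-1}\log\theta'\le\log\theta\le N\log\theta'$, whatever the dimension.
\end{cor}

To see this, let $Y''$ be the componentwise product of $N$ independent copies of a spectral vector of $V'$.
Its pair transforms are $M_{jk}^N$, so $V\le V''$ by Theorem~\ref{teo:comparison}.
A maximum of products is at most the product of the maxima, which bounds $V''$ as stated.

\section{Brown--Resnick and skewed Brown--Resnick margins}\label{sec:br}

Recall that $C=8\pi^2$.
By \eqref{eq:MHR}, a H\"usler--Reiss law satisfies $\log M_{jk}(4\pi|z_\omega|)\le C|z_\omega|^2\Gamma_{jk}$ and $-2\log|M_{jk}(z_\omega)|=|z_\omega|^2\Gamma_{jk}$.
Placing such a law on either side of Theorem~\ref{teo:comparison} gives the following.

\begin{cor}\label{cor:hr}
Let $\Gamma$ be a variogram, and let $V$ be any exponent function, with pair transforms $M$.
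\begin{enumerate}
\item If $|M_{jk}(z_\omega)|\le\exp(-|z_\omega|^2\Gamma_{jk}/2)$ for all $j,k,\omega$, then $V\ge V_{\Gamma/C}$.
\item If $M_{jk}(\alpha)\le\exp(\alpha^2\Gamma_{jk}/2)$ for all $j,k$ and $\alpha>1$, then $V\le V_{C\Gamma}$.
\end{enumerate}
In particular, \eqref{eq:sandwich} holds whenever $V$ has the same bivariate margins as $V_\Gamma$.
\end{cor}

For the power variogram $(\|s-t\|/\lambda)^\xi$, the two bounds in \eqref{eq:sandwich} are the same model with range parameters $\lambda C^{1/\xi}$ and $\lambda C^{-1/\xi}$.
Misspecifying all the higher-order structure thus affects $V$ no more than a bounded change of range does.
By \citet[Theorem 4.1]{ms}, the constant in \eqref{eq:sandwich} cannot be replaced by one.

The pairs also decide whether sample paths are bounded.
Let $\spa$ be countable, let $W$ be a centred Gaussian process with bounded variogram $\Gamma$, and let $U$ be any max-stable process with the corresponding H\"usler--Reiss pairs.
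Then \emph{$U$ is almost surely bounded if and only if $W$ is.}
Indeed, $U$ is bounded exactly when its extremal coefficients are bounded over finite subsets of $\spa$.
For $V_{c\Gamma}$ this means $\E\sup_s\exp\{\sqrt c\,W(s)-c\Var W(s)/2\}<\infty$.
By Gaussian concentration, this is equivalent to boundedness of $W$, for every $c>0$.
The claim now follows from \eqref{eq:sandwich}.

Smoothness cannot be replaced in part 1 by the ordinary ordering of the pairs.
Let the $Y_j$ be independent and equal to $0$ or $2$ with probability $1/2$, and let $\Gamma_{jk}=1$ for $j\ne k$.
Then $\E\min(aY_j,bY_k)=\min(a,b)/2$, while the H\"usler--Reiss value is at least $2\Phi(-1/2)\min(a,b)>\min(a,b)/2$.
Every pair is therefore less dependent than under $V_\Gamma$.
However $\theta\le2$, whereas the extremal coefficient of $V_{c\Gamma}$ diverges with $d$ for every $c>0$.

We next allow for skewness.
Let $(W,L)$ be a centred Gaussian vector, where $L$ is a latent vector of any dimension, and let $K$ be a convex set with $\Pr(L\in K)>0$.
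Conditioning $W$ on $L\in K$ and exponentiating gives the max-stable law with spectral vector
\begin{equation}\label{eq:skew}
Y_j=e^{W_j}\ind(L\in K)\big/\E\{e^{W_j}\ind(L\in K)\}.
\end{equation}
When $K$ is a half-line this is a skewed Brown--Resnick model \citep{zsb}, and orthants give unified skew-normal versions.
Let $\Gamma$ be the variogram of $W$, and let $\Gamma^\circ$ be that of $W^\circ=W-\E(W\mid L)$.

\begin{prop}\label{pro:skew}
The exponent function $V^*$ of \eqref{eq:skew} satisfies $V_{\Gamma^\circ}\le V^*\le V_\Gamma$.
Every exponent function $V$ with the same bivariate margins as $V^*$ satisfies
\[
V_{\Gamma^\circ/C}\le V\le V_{C\Gamma}.
\]
Proof in Appendix~\ref{ap:skew}.
\end{prop}

The inequality $V^*\le V_\Gamma$ says that skewing never weakens the dependence, in any dimension.
\citet[Section 4.3]{zsb} illustrate this effect numerically for pairs.
For the skew-normal process of \citet[Definition 2]{bps}, with Gaussian part $X$ and slant function $\delta$, the matrix $\Gamma^\circ$ is the variogram of $\{1-\delta^2(s)\}^{1/2}X(s)$, and $\Gamma_{jk}=\Gamma^\circ_{jk}+\{\delta(s_j)-\delta(s_k)\}^2$.

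\section{Application to the extremal skew-$t$ process}\label{sec:t}

On the unit Fr\'echet scale, the extremal skew-$t$ process with $\nu>0$ degrees of freedom has spectral vector
\begin{equation}\label{eq:t}
Y_j=(Z_j^+)^\nu/m_j,\qquad m_j=\E(Z_j^+)^\nu,
\end{equation}
where $Z$ is skew-normal and $Z_j^+=\max(Z_j,0)$.
Its angular measures have mass at the vertices, so $M_{jk}(\alpha)=\infty$ for $j\ne k$ and \eqref{eq:upper} is uninformative.
We show that this reflects a real lack of information in the pairs.

Suppose that
\begin{equation}\label{eq:nugget}
Z_j=S_j+\sigma_j\varepsilon_j,\qquad 0<\sigma\le\sigma_j\le1,\qquad \E S_*^\nu<\infty\ \text{ for }\ S_*=\sup_{j\ge1}|S_j|,
\end{equation}
where $\sigma$ and the $\sigma_j$ are constants, and the $\varepsilon_j$ are independent standard normal variables, independent of $S=(S_j)_{j\ge1}$.
The skew-normal process of \citet{bps} is $\{1-\delta^2(s)\}^{1/2}X(s)+\delta(s)X''$, with $X''$ truncated normal.
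When $\sup|\delta|<1$, it has the form \eqref{eq:nugget} in two common situations.
One is that $X$ is a continuous field on a compact region plus a nugget.
The other is that the sites are far enough apart for $X$ to be uncorrelated.

\begin{theo}\label{teo:t}
Assume \eqref{eq:t} and \eqref{eq:nugget}, and write $\theta_d$ for the extremal coefficient of the first $d$ sites.
There are constants $c_1,c_2,c_3>0$ such that the following hold for all $d\ge2$.
\begin{enumerate}
\item The model itself has $\theta_d\le c_1(\log d)^{\nu/2}$.
\item There is a max-stable sequence with the same bivariate margins for which $\theta_d\ge c_2d$.
\item If $S=0$, every max-stable sequence with the same bivariate margins has $\theta_d\ge c_3(\log d)^{\nu/2}$.
\end{enumerate}
Proof in Appendix~\ref{ap:t}.
\end{theo}

At a high level $x$, the probability of an exceedance at one or more sites is approximately $\theta_d/x$.
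An extremal skew-$t$ model that fits every pair exactly can therefore understate this probability by a factor of order $d/(\log d)^{\nu/2}$.
For the extremal-$t$ model at uncorrelated sites, the theorem identifies both ends of the possible range, $(\log d)^{\nu/2}$ and $d$, up to constants.
The model lies at the lower end.

\section{Discussion}

How much a pairwise fit says about many sites depends on the shape of the bivariate margins.
Smooth angular measures bound the exponent function from below, and light tails bound it from above.
When the two are in balance, as in Corollary~\ref{cor:self}, the pairs determine $\log\theta$ up to a constant factor in every dimension.
For H\"usler--Reiss pairs they determine the whole exponent function up to a universal rescaling of the variogram.
For the extremal skew-$t$ models of Section~\ref{sec:t} they do not determine even the order of $\log\theta$, so regional predictions from these models need checks that involve more than two sites.

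The results have some limits.
They concern the event that at least one site is extreme, and give no comparable control of the event that all sites are.
Their hypotheses involve the far tails and high frequencies of the bivariate laws, which a finite sample cannot fully verify.
Theorem~\ref{teo:t} does not cover a continuous field without a nugget that is observed at increasingly dense sites.
Finally, the constant $8\pi^2$ has not been optimised.
We do not know its best value, or whether it can be made arbitrarily close to one, uniformly in $d$, by prescribing margins of a large fixed order.

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{pro:szego}}\label{ap:szego}

The measure $P$ is harmonic measure for the half-plane $\operatorname{Re}z>1/2$, seen from $z=1$.
Hence, if $f$ is bounded and analytic on this half-plane and continuous on its closure, then
\begin{equation}\label{eq:poisson}
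\log|f(1)|\le\int\log|f(z_\omega)|\,P(\der\omega)
\end{equation}
\citep[Ch.~II, Theorem 4.1]{garnett}.

Let $Y_*=\max_jY_j$ and $F(z)=d^{-1}\sum_{j:Y_j>0}Y_j^z$, and put
\[
g(\omega)=d^{-2}\sum_{j,k}|M_{jk}(z_\omega)|\in[1/d,1],\qquad G=\exp\int\log g(\omega)\,P(\der\omega).
\]
Fix a realisation with $Y_*>0$.
The entire function $f(z)=F(z)/Y_*^z$ has modulus at most one on the half-plane, and $|F(z_\omega)|^2=Y_*|f(z_\omega)|^2$.
By \eqref{eq:poisson} and then Jensen's inequality,
\[
\frac{F(1)^2}{Y_*}=Y_*f(1)^2\le\exp\int\log|F(z_\omega)|^2\,P(\der\omega)\le G\int\frac{|F(z_\omega)|^2}{g(\omega)}\,P(\der\omega).
\]
The complex conjugate of $z_\omega$ is $1-z_\omega$, so $\E|F(z_\omega)|^2=d^{-2}\sum_{j,k}M_{jk}(z_\omega)\le g(\omega)$.
Taking expectations gives $\E\{F(1)^2/Y_*;\,Y_*>0\}\le G$.
Since $\E F(1)=1$ and $\E Y_*=\theta$, the Cauchy--Schwarz inequality yields $1\le\theta G$. \qed

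\subsection{Proof of the lower bound in Theorem~\ref{teo:bounds}}\label{ap:lower}

Write $c(\omega)=-\log|M(z_\omega)|$.
First let $\mu$ have rational entries, and take $n$ such that each $n\mu_j$ is an integer.
Let $T_n\subset I^n$ be the set of sequences with empirical distribution $\mu$.
For independent copies $Y^{(1)},\ldots,Y^{(n)}$ of $Y$, define
\[
\mathbf Y_t=\prod_{r=1}^nY^{(r)}_{t_r},\qquad t\in T_n .
\]
This is a spectral vector indexed by $T_n$, with pair transforms $\mathbf M_{tu}=\prod_rM_{t_ru_r}$.
By independence,
\begin{equation}\label{eq:tensor}
V(x)^n=\E\max_{t\in I^n}\prod_{r=1}^n\frac{Y^{(r)}_{t_r}}{x_{t_r}}\ \ge\ \exp\Big(-n\sum_j\mu_j\log x_j\Big)\,\E\max_{t\in T_n}\mathbf Y_t .
\end{equation}

For $t,u\in T_n$, the empirical distribution $\gamma$ of the pairs $(t_r,u_r)$ is a coupling of $\mu$, and
$|\mathbf M_{tu}(z_\omega)|=\exp\{-n\sum_{j,k}\gamma_{jk}c_{jk}(\omega)\}$.
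There are at most $(n+1)^{d^2}$ possible $\gamma$, each arises from at most $e^{n\Ent(\gamma)}$ pairs $(t,u)$, and $|T_n|\ge(n+1)^{-d}e^{n\Ent(\mu)}$ \citep[Section 11.1]{ct}.
Therefore, for every $\omega$,
\[
\frac1{|T_n|^2}\sum_{t,u\in T_n}|\mathbf M_{tu}(z_\omega)|\le(n+1)^{d^2+2d}\exp\{-nR_\mu(c(\omega))\}.
\]
Apply Proposition~\ref{pro:szego} to $\mathbf Y$, substitute in \eqref{eq:tensor}, take logarithms and divide by $n$.
Letting $n\to\infty$ gives
\[
\log V(x)\ge-\sum_j\mu_j\log x_j+\int R_\mu(c(\omega))\,P(\der\omega).
\]
A general $\mu$ is a limit of rational probability vectors.
The inequality passes to the limit by the lower semicontinuity of $R_\mu$ in $\mu$ and Fatou's lemma. \qed

\subsection{Proof of the upper bound in Theorem~\ref{teo:bounds}}\label{ap:upper}

Neither $V$ nor $M$ depends on the choice of spectral vector.
We may therefore take $Y$ bounded, for example $d$ times a point drawn from the normalised angular measure.

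\emph{Construction of the chain.}
Let $\tau$ be the first index that maximises $Y_j/x_j$, and set
\[
\bar q=\frac{Y_\tau}{x_\tau V(x)},\qquad\mu_j=\E\{\bar q\,\ind(\tau=j)\}.
\]
Then $\bar q$ is a bounded probability density and $\mu$ is a probability vector.
We prove the bound with this $\mu$, and discard the indices for which $\mu_j=0$.
Let $\alpha_l=2^{l+2}-1$, and let $\gamma^l$ be a coupling that attains $R_l=R_\mu\{\frac12\log M(\alpha_l)\}$. Thus
\[
R_l=J_l+\tfrac12D_l,\qquad J_l=\sum_{j,k}\gamma^l_{jk}\log\frac{\gamma^l_{jk}}{\mu_j\mu_k},\qquad D_l=\sum_{j,k}\gamma^l_{jk}\log M_{jk}(\alpha_l)<\infty .
\]
Fix $n\ge1$, and define probability densities by the backward recursion
\[
q^n_j=\bar q\,\ind(\tau=j)/\mu_j,\qquad q^l_k=\mu_k^{-1}\sum_j\gamma^l_{jk}\,q^{l+1}_j,\quad l=n-1,\ldots,0 .
\]
At every level $\sum_j\mu_jq^l_j=\bar q$.
In particular $q^l_j\le\bar q/\mu_j$, so that $q^l_j\log q^l_j$ and $q^l_j\log\bar q$ are bounded. Put
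\[
e_l=\sum_j\mu_j\E\{q^l_j\log(q^l_j/\bar q)\},\qquad v_l=\sum_j\mu_j\E\{q^l_j\log(Y_j/\bar q)\}.
\]
At the last level,
\begin{equation}\label{eq:top}
e_n=\Ent(\mu),\qquad v_n=\log V(x)+\sum_j\mu_j\log x_j .
\end{equation}

\emph{The entropy terms.}
For $l<n$, let $r_{jk}=\gamma^l_{jk}/(\mu_j\mu_k)$.
Where $\bar q>0$, the ratio $q^l_k/\bar q$ is an average of the $r_{jk}$ with weights $\mu_jq_j^{l+1}/\bar q$.
Convexity of $r\log r$ gives $q^l_k\log(q^l_k/\bar q)\le\sum_j\mu_jq^{l+1}_jr_{jk}\log r_{jk}$.
Taking expectations and averaging over $k$ with weights $\mu_k$, we obtain
\begin{equation}\label{eq:dp}
e_l\le J_l,\qquad l<n .
\end{equation}

\emph{One step of the chain.}
Suppose that $v_{l+1}$ is finite, as it is when $l+1=n$.
Take $j,k$ with $\gamma^l_{jk}>0$, and write $q=q^{l+1}_j$ and $\alpha=\alpha_l$.
Then $q\log Y_j$ is integrable and $M_{jk}(\alpha)<\infty$, so $Y_j$ and $Y_k$ are almost surely positive on $\{q>0\}$.
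Jensen's inequality under the density $q$ gives $\E\{q\log(Y_j^\alpha Y_k^{1-\alpha}/q)\}\le\log M_{jk}(\alpha)$.
As $Y_k$ is bounded, this shows that $q\log Y_k$ is integrable, and it can be rewritten as
\[
\alpha\,\E\{q\log(Y_j/\bar q)\}-(\alpha-1)\,\E\{q\log(Y_k/\bar q)\}\le\E\{q\log(q/\bar q)\}+\log M_{jk}(\alpha).
\]
Multiply by $\gamma^l_{jk}$ and sum over $j$ and $k$. We find that $v_l$ is finite and
\begin{equation}\label{eq:step}
\alpha_lv_{l+1}-(\alpha_l-1)v_l\le e_{l+1}+D_l .
\end{equation}
Jensen's inequality also gives $\E\{q^0_j\log(Y_j/q^0_j)\}\le\log\E Y_j=0$, and hence $v_0\le e_0$.

\emph{Summation.}
Let $u_l=(1-2^{-l-1})v_l$.
Then $u_0\le e_0/2$, and \eqref{eq:step} states that $u_{l+1}-u_l\le2^{-l-2}(e_{l+1}+D_l)$.
Adding these inequalities and using \eqref{eq:dp},
\[
(1-2^{-n-1})v_n\le\sum_{l=0}^{n-1}2^{-l-1}\big(e_l+\tfrac12D_l\big)+2^{-n-1}e_n\le\sum_{l=0}^{n-1}2^{-l-1}R_l+2^{-n-1}e_n .
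\]
By \eqref{eq:top}, neither $v_n$ nor $e_n$ depends on $n$. Letting $n\to\infty$ proves \eqref{eq:upper}. \qed

\subsection{Proof of Theorem~\ref{teo:comparison}}\label{ap:comparison}

If $u$ is uniform on $(0,1)$, then $\omega(u)=\frac12\cot(\pi u/2)$ has the law of $|\omega|$ under $P$, and
\[
|z_{\omega(u)}|=\frac1{2\sin(\pi u/2)}\ge\frac1{\pi u}.
\]
For $u\in(2^{-l-1},2^{-l})$ we thus have $4\pi|z_{\omega(u)}|\ge2^{l+2}$.
Since $M_{jk}$ is non-decreasing on $(1,\infty)$, condition \eqref{eq:hyp} gives
$\frac12\log M_{jk}(2^{l+2}-1)\le-\log|M'_{jk}(z_{\omega(u)})|$ for these $u$.
The interval has length $2^{-l-1}$, and $R_\mu$ is non-decreasing in the cost. Hence, for every $\mu$,
\[
\sum_{l=0}^\infty2^{-l-1}R_\mu\big(\tfrac12\log M(2^{l+2}-1)\big)\le\int_0^1R_\mu\big(-\log|M'(z_{\omega(u)})|\big)\,\der u=\int R_\mu\big(-\log|M'(z_\omega)|\big)\,P(\der\omega).
\]
The result follows from \eqref{eq:upper} for $V$ and \eqref{eq:lower} for $V'$. \qed

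\subsection{Proof of Proposition~\ref{pro:skew}}\label{ap:skew}

Realise $(W,L)$ as a linear function of $B_1$, where $(B_r)_{0\le r\le1}$ is a standard Brownian motion in a Euclidean space.
Then $W_j=\langle w_j,B_1\rangle$ and $\{L\in K\}=\{B_1\in D\}$ for a convex set $D$ of positive measure.
For $r<1$ let $h_r(y)=\Pr(y+B_{1-r}\in D)$.
This function is smooth and positive.
It is log-concave, because convolutions of log-concave functions are log-concave \citep{prekopa}.

\emph{The pair transforms.}
Let $\psi(\alpha)=\log h_0\{\alpha w_j+(1-\alpha)w_k\}$.
Exponential tilting shifts the mean of $B_1$, so for $\alpha>1$,
\[
\log M_{jk}(\alpha)=\tfrac12\alpha(\alpha-1)\Gamma_{jk}+\psi(\alpha)-\alpha\psi(1)-(1-\alpha)\psi(0)\le\tfrac12\alpha(\alpha-1)\Gamma_{jk},
\]
by concavity of $\psi$.
Next, $W^\circ$ is independent of $L$.
Thus $Y_j=Y_j^\circ Y_j^L$, where $Y^\circ$ is the H\"usler--Reiss spectral vector built from $W^\circ$, and $Y^L$ is an independent spectral vector that is a function of $L$.
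The pair transforms multiply, so $|M_{jk}(z_\omega)|\le\exp(-|z_\omega|^2\Gamma^\circ_{jk}/2)$.
Corollary~\ref{cor:hr} now gives $V_{\Gamma^\circ/C}\le V\le V_{C\Gamma}$.
Jensen's inequality, conditionally on $Y^\circ$, gives $V^*\ge V_{\Gamma^\circ}$.

\emph{The inequality $V^*\le V_\Gamma$.}
This is an exponential analogue of an inequality of \citet{harge}; for two sites it also follows from \citet{gll}.
We combine Slepian's interpolation with a martingale of the kind used in stochastic localisation \citep{eldan}.
Both sides are continuous under the addition of small independent Gaussian noise to $W$, so we may assume that the $w_j$ are affinely independent.

The martingales $A_j(r)=\E(Y_j\mid B_r)/x_j$ satisfy
\[
A_j(r)=\frac{e^{\langle w_j,B_r\rangle-r\|w_j\|^2/2}\,h_r\{B_r+(1-r)w_j\}}{x_j\,h_0(w_j)},\qquad\der A_j=A_j\langle b_j,\der B_r\rangle,
\]
where $b_j=w_j+\nabla\log h_r\{B_r+(1-r)w_j\}$.
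The function $\log h_r$ is concave, and $\log h_r(y)+\|y\|^2/\{2(1-r)\}$ is convex, being the logarithm of a Laplace transform.
The map $w\mapsto w+\nabla\log h_r\{y+(1-r)w\}$ therefore has a symmetric Jacobian with eigenvalues in $[0,1]$.
It follows that $\|b_j-b_k\|^2\le\|w_j-w_k\|^2=\Gamma_{jk}$.

Let $g(r,a)=V_{(1-r)\Gamma}(1/a_1,\ldots,1/a_d)$, which is smooth for $r<1$ and $a\in(0,\infty)^d$.
Its mixed derivatives in $a$ satisfy $g_{jk}\le0$ for $j\ne k$, since the maximum is submodular.
Homogeneity gives $\sum_ka_kg_{jk}=0$, and $\partial_rg=\frac12\sum_{j<k}\Gamma_{jk}a_ja_kg_{jk}$ by \citet[Proposition 3.2]{ms}.
By It\^o's formula, the drift of $g\{r,A(r)\}$ is
\[
\tfrac12\sum_{j<k}A_jA_k\,g_{jk}\,\big(\Gamma_{jk}-\|b_j-b_k\|^2\big)\le0 .
\]
This non-negative process is thus a supermartingale.
Since $g(r,a)\ge\max_ja_j$, we get $\E\max_jA_j(r)\le g\{0,A(0)\}=V_\Gamma(x)$.
As $r\to1$ we have $A_j(r)\to Y_j/x_j$ almost surely, and Fatou's lemma completes the proof. \qed

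\subsection{Proof of Theorem~\ref{teo:t}}\label{ap:t}

By \eqref{eq:nugget}, $(\sigma\varepsilon_j-S_*)^+\le Z_j^+\le S_*+|\varepsilon_j|$.
Hence the $m_j$ are bounded away from zero and infinity.
Part 1 follows, because $\E\max_{j\le d}|\varepsilon_j|^\nu=O\{(\log d)^{\nu/2}\}$.

For part 2, condition on $S$.
The $Y_j$ are then independent, with laws $F_j$ that satisfy
\[
F_j\{(0,\infty)\}=\Phi(S_j/\sigma_j)\le p,\qquad\text{where }p=\Phi(S_*/\sigma)<1 .
\]
Let the variables $\tilde Y_j$ be conditionally independent given $S$, with law $F_j/p$ on $(0,\infty)$ and the remaining mass at zero.
Put $\kappa_j=\E\{(1-p)Y_j\}$, so that $\E(p^2\tilde Y_j)=1-\kappa_j$.
Take the max-stable sequence generated by $(p^2\tilde Y_j)_{j\ge1}$, and form its componentwise maximum with an independent sequence of independent Fr\'echet variables with scales $\kappa_j$.
The result has unit Fr\'echet margins and exponent function
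\[
\tilde V(x)=\E\Big(p^2\max_{j\le d}\tilde Y_j/x_j\Big)+\sum_{j\le d}\kappa_j/x_j .
\]
The minimum of two non-negative numbers vanishes unless both are positive. So for $j\ne k$,
\[
\E\{p^2\min(\tilde Y_j/x_j,\tilde Y_k/x_k)\}=\E\min(Y_j/x_j,Y_k/x_k).
\]
Subtracting each side from $1/x_j+1/x_k$ shows that $\tilde V$ and $V$ have the same bivariate margins.
Finally $\kappa_j\ge\E[(1-p)\{(\sigma\varepsilon_1-S_*)^+\}^\nu]/\sup_km_k=:c_2>0$, and so $\tilde V(1,\ldots,1)\ge c_2d$.

For part 3, the $Y_j$ are independent copies of $(\varepsilon_1^+)^\nu/\E(\varepsilon_1^+)^\nu$.
For $j\ne k$, the transform $M_{jk}(z_\omega)=|\E Y_1^{z_\omega}|^2$ is therefore a constant multiple of the squared modulus of Euler's gamma function at $(\nu+2)/4+\im\nu\omega/2$.
By Stirling's formula,
\[
M_{jk}(z_\omega)\le c_4(1+|\omega|)^{\nu/2}e^{-\pi\nu|\omega|/2}
\]
for a constant $c_4$ that depends only on $\nu$.
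Let $\omega_d=2\log d/(\pi\nu)$.
For $|\omega|\le\omega_d$ we have $1/d\le e^{-\pi\nu|\omega|/2}$, so the average in Proposition~\ref{pro:szego} obeys the same bound with $c_4+1$ in place of $c_4$.
For all other $\omega$ it is at most one.
Since $\log(1+|\omega|)$ is $P$-integrable, there is a constant $c_5$ such that every max-stable law with these pairs satisfies
\[
\log\theta_d\ge\frac{\pi\nu}2\int_{-\omega_d}^{\omega_d}|\omega|\,P(\der\omega)-c_5=\frac\nu4\log(1+4\omega_d^2)-c_5 .
\]
This gives $\theta_d\ge c_3(\log d)^{\nu/2}$. \qed

\end{document}
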